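\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The sharp viscosity threshold for rotating MHD]{The sharp viscosity threshold for the anisotropic rotating magnetohydrodynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fast rotating MHD system in $\RR^3$ with a strong vertical magnetic field, Rossby number $\ee$, horizontal viscosity $\ee^\alpha$ and possibly no vertical diffusion. Global existence for large data was known for small $\alpha$. We prove it, with uniform bounds, for every $\alpha\le1$, for data in a Sobolev space which requires no spatial localization. The endpoint $\alpha=1$ is the scaling $E\sim\ee^2$ of the Earth's core. We also prove that it is optimal: for $\alpha>1$, data tending to zero in the same space generate solutions whose norms tend to infinity. The estimates are uniform for small magnetic Prandtl numbers.
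\end{abstract}
\maketitle

\section{Introduction}

The liquid iron in the Earth's core is subject to strong Coriolis and Lorentz forces and has a very small viscosity. Desjardins, Dormy and Grenier \cite{DDG} modelled this situation by the system
\begin{equation}\label{DDG}
\left\{
\begin{aligned}
&\dd_tu+u\cdot\nabla u+\frac{\nabla p}{\ee}-\frac E\ee\Delta u+\frac{u\wedge e_3}\ee=-\frac\Lambda\ee(\curl b)\wedge e_3+\frac{\Lambda\theta}\ee(\curl b)\wedge b,\\
&\dd_tb+u\cdot\nabla b=b\cdot\nabla u-\frac{\curl(u\wedge e_3)}\theta+\frac{\Delta b}\theta,\qquad \divv u=\divv b=0.
\end{aligned}\right.
\end{equation}
Here $\ee$, $E$, $\Lambda$ and $\theta$ are the Rossby, Ekman, Elsasser and magnetic Reynolds numbers, and the regime of interest is
\begin{equation}\label{regime}
\ee\to0,\qquad\Lambda=\mathcal O(1),\qquad\ee\theta\to0,\qquad E\sim\ee^2 .
\end{equation}
Ngo \cite{Ngo} studied a version of \eqref{DDG} without vertical diffusion. To treat the two models together, we consider the following system for $U=(u,b)$ in $\RR^3$, where $\Delta_h=\dd_1^2+\dd_2^2$:
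\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\dd_tu-\nu\Delta_hu-\nu_3\dd_3^2u+u\cdot\nabla u-b\cdot\nabla b+\frac{u\wedge e_3}\ee+\frac{\dd_3b}\ee=-\nabla p,\\
&\dd_tb-\nu'\Delta_hb-\nu_3'\dd_3^2b+u\cdot\nabla b-b\cdot\nabla u+\frac{\dd_3u}\ee=0,\\
&\divv u=\divv b=0,\qquad U|_{t=0}=U_0 .
\end{aligned}\right.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{coef}
0<\nu\le\nu'\le\ee^{-1},\qquad0\le\nu_3\le\nu_3'\le\ee^{-1},
\end{equation}
and we denote by $E=\ee\nu$ the Ekman number. The system of \cite{Ngo} is the case
\begin{equation}\label{aniso}
\nu=\nu'=\ee^\alpha,\qquad\nu_3=\nu_3'=0 .
\end{equation}
System \eqref{DDG} with $\Lambda=1$ and $\theta=\ee$ is the case $\nu=\nu_3=E/\ee$, $\nu'=\nu_3'=1/\ee$.

Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} showed that the dispersion due to a fast rotation gives global solutions of the anisotropic Navier--Stokes equations for large data. See \cite{Ngo09} for a vanishing viscosity, \cite{FWW} for fractional horizontal dissipation, and \cite{CY} for rotating MHD with vanishing viscosity and no strong imposed field. For \eqref{MHD}, \eqref{aniso}, the main theorem of \cite{Ngo} gives global existence for $\alpha\le\alpha_0$ and small $\ee$, uniformly on the balls of an anisotropic Sobolev space $Y_{s,\eta}$. The exponent $\alpha_0$ obtained there is less than $1/11$, whereas \eqref{regime} corresponds to $\alpha=1$. Recently, Knobel and Yao \cite{KY} proved a $t^{-1}$ decay for the linear waves and deduced a lower bound for the lifespan of the ideal system. For spatially localized data there are global results without any diffusion when only the field \cite{BSS} or only the rotation \cite{GPW} is present. As in \cite{CDGG,Ngo}, we assume no localization.

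Our goal is to find how small the viscosity may be. We write $\xi=(\xi_h,\xi_3)$ and define
\[
w(\xi)=\log\Big(2+\frac1{|\xi_h|}+\frac1{|\xi_3|}\Big),\qquad
\norm{U}_{Y}=\norm{U}_{H^3}+\big\Vert w^{40}\,\widehat U\big\Vert_{L^2}.
\]
This norm depends only on $|\widehat U|$. The space $Y$ contains $H^3\cap Y_{s,\eta}$ for every $\eta>0$, because $w^{40}\le C_\eta(1+|\xi_h|^{-\eta}+|\xi_3|^{-\eta})$. We have not optimized the power $40$. Let $\norm{\cdot}_{Y_E}$ be the same norm with $w$ replaced by $\min\{w,|\log E|\}$. For small $E$,
\begin{equation}\label{YE}
\norm{U}_{Y_E}\le\norm{U}_Y\qquad\text{and}\qquad\norm{U}_{Y_E}\le C|\log E|^{40}\norm{U}_{H^3}.
\end{equation}
The main result is the following.

\begin{thm}[Global existence]\label{th:main}
For every $M\ge1$ there are $E_0>0$ and $C_M>0$ with the following property. Assume \eqref{coef} and $E\le E_0$, and let $u_0,b_0$ be divergence free fields such that
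\[
\norm{U_0}_{Y_E}\le M\sqrt{\nu/\ee}.
\]
Then \eqref{MHD} has a unique global solution $U\in C(\RR_+;H^3)$, and
\begin{gather}
\sup_{t\ge0}\norm{U(t)}_{H^3}^2+\nu\int_0^\infty\norm{\nabla_hU}_{H^3}^2dt\le C_M\norm{U_0}_{H^3}^2,\label{main1}\\
\norm{U}_{L^2(\RR_+;W^{1,\infty})}\le C_M\sqrt\nu,\qquad
\sup_{t\ge0}\norm{U(t)-\overline U(t)}_{L^2}\le\frac{C_M\sqrt{\nu/\ee}}{|\log E|^{40}},\label{main2}
\end{gather}
where $\overline U$ solves the linearization of \eqref{MHD} at $0$ with the same datum.
\end{thm}

Since $M$ is arbitrary, \eqref{YE} immediately gives a result for large data.

\begin{cor}\label{cor}
Let $r_0>0$. In each of the following cases, for $\ee$ small enough (depending only on $r_0$ and $\alpha$), the solution is global and satisfies \eqref{main1} with a constant depending only on $r_0$:
\begin{enumerate}
\item system \eqref{MHD}, \eqref{aniso}, with $0\le\alpha\le1$ and $\norm{U_0}_Y\le r_0$;
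\item system \eqref{MHD}, \eqref{aniso}, with $0\le\alpha<1$ and $\norm{U_0}_{H^3}\le r_0$;
\item system \eqref{DDG}, with $\Lambda=1$, $\theta=\ee$, $E=\ee^2$ and $\norm{U_0}_Y\le r_0$.
\end{enumerate}
\end{cor}

Our second theorem shows that the viscosity cannot be taken smaller, however large the magnetic diffusivity is in the range \eqref{coef}.

\begin{thm}[Optimality]\label{th:sharp}
Let the coefficients depend on $\ee$ and satisfy \eqref{coef}, and let $\ee\to0$.
\begin{enumerate}
\item If $\nu/\ee\to0$, there are smooth compactly supported data $U_0^\ee=(u_0^\ee,0)$ and times $t_\ee$ such that the solution exists on $[0,t_\ee]$ and
\[
\norm{U_0^\ee}_{H^l}\to0\ \text{ for every }l,\qquad\norm{\nabla_hu^\ee(t_\ee)}_{L^2}\to\infty .
\]
\item If $\nu=\ee^\alpha$ with $\alpha>1$, there are such data and times with
\[
\norm{U_0^\ee}_{Y}\to0,\qquad\norm{u^\ee(t_\ee)}_{H^3}\to\infty .
\]
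\end{enumerate}
\end{thm}

Thus, for \eqref{MHD}, \eqref{aniso}, the solutions issued from a ball of $Y$ are global and bounded in $H^3$, uniformly as $\ee\to0$, if and only if $\alpha\le1$. The geophysical relation $E\sim\ee^2$ is exactly the threshold. Taylor columns explain why. A column of unit width, unit energy and height $H$ has turnover time $H^{1/2}$, is dispersed in time $\ee H$, and is dissipated in time $1/\nu$. The nonlinearity acts first when $\ee^{-1}\ll H^{1/2}\ll\nu^{-1}$, and such heights exist precisely when $\nu\ll\ee$.

We stress that Theorem \ref{th:sharp} concerns uniform bounds and does not produce a singularity. It says nothing about data which are uniformly localized, or bounded in a space with a negative power of $|\xi_3|$ as weight, such as $Y_{s,\eta}$. Also, Theorem \ref{th:main} requires more derivatives than \cite{Ngo}, and it does not cover the case $\nu'=0$.

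Let us describe the proof of Theorem \ref{th:main}. In \cite{CDGG,Ngo09,Ngo}, a linear solution localized in frequency is subtracted, and the remainder must stay smaller than the viscosity. We keep the idea of a frequency cut-off, but we bound the nonlinear solution itself in $L^2_tW^{1,\infty}$. This needs a Strichartz estimate which is $L^2$ in time, and which the decay $t^{-1}$ fails to give. We show that the decay is integrable away from $\{\xi_h=0\}\cup\{\xi_3=0\}$, and we obtain the estimate with a logarithmic loss near this set and with a gain $|\xi_h|^{1/2}$. The gain compensates for the lack of vertical diffusion. The estimate is critical when $\nu=\ee$, so one more argument is needed for large data. On the frequencies kept by the cut-off, the nonlinear term gains a power of $E$. Since this term conserves the energy, very little energy can then reach the other frequencies, and in particular the columns.

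The paper is organized as follows. Section \ref{se:loc} contains the local theory and the energy estimate. In Section \ref{se:glo} we establish the Strichartz estimates and prove Theorem \ref{th:main}. Theorem \ref{th:sharp} is proved in Section \ref{se:sharp}. The oscillatory integrals are estimated in the appendix.

\section{Local solutions and the energy estimate}\label{se:loc}

We set $V(t,x)=\ee U(\ee t,x)$, and we still write $(u,b)$ for the components of $V$. If $\PP$ is the Leray projection, \eqref{MHD} becomes
\begin{equation}\label{V}
\dd_tV+\mathcal LV=-\mathcal N(V),
\end{equation}
where
\begin{align*}
\mathcal LV&=\big(\PP(u\wedge e_3)+\dd_3b+d(D)u,\ \ \dd_3u+d'(D)b\big),\\
\mathcal N(V)&=\big(\PP(u\cdot\nabla u-b\cdot\nabla b),\ \ u\cdot\nabla b-b\cdot\nabla u\big),
\end{align*}
with $d=\ee(\nu|\xi_h|^2+\nu_3\xi_3^2)$ and $d'=\ee(\nu'|\xi_h|^2+\nu_3'\xi_3^2)$. By \eqref{coef},
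\begin{equation}\label{dd}
E|\xi_h|^2\le d\le d'\le|\xi|^2 .
\end{equation}
The hypothesis of Theorem \ref{th:main} reads $\norm{V_0}_{Y_E}\le M\sqrt E$. We have
\[
\langle\mathcal LV,V\rangle\ge E\norm{\nabla_hV}_{L^2}^2,\qquad\langle\mathcal N(V),V\rangle=0,\qquad\mathcal N(V)=\PP\divv\mathcal Q(V,V),
\]
where $\mathcal Q$ is bilinear with constant coefficients.

Since $3>5/2$, the Friedrichs scheme for symmetric systems (see \cite{BCD}) gives a unique maximal solution $V\in C([0,T^*);H^3)$, with $\nabla_hV\in L^2_{loc}([0,T^*);H^3)$. If $T^*<\infty$, then $\norm{V(t)}_{H^3}$ is unbounded. The same scheme justifies the next computation.

\begin{lem}\label{le:energy}
For $t<T^*$,
\[
\norm{V(t)}_{H^3}^2+E\int_0^t\norm{\nabla_hV}_{H^3}^2\le\norm{V_0}_{H^3}^2\exp\Big(\frac CE\int_0^t\norm V_{W^{1,\infty}}^2\Big).
\]
\end{lem}

\begin{proof}
We expand $\langle\dd^\beta\mathcal N(V),\dd^\beta V\rangle$, $|\beta|\le3$, by the Leibniz rule. The terms in which the transporting field is not differentiated cancel. If $f$ is divergence free, every first derivative of $f_3$ is a combination of horizontal derivatives of $f$. Hence each remaining term has the form
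\[
\int(\nabla_h\nabla^iV)(\nabla^lV)(\dd^\beta V)\,dx,\qquad i+l=|\beta|\le3 .
\]
If $l\le1$, we put the second factor in $L^\infty$. Otherwise $i\le1$; we integrate $\nabla_h$ by parts and put $\nabla^iV$ in $L^\infty$. In both cases the term is at most $C\norm V_{W^{1,\infty}}\norm V_{H^3}\norm{\nabla_hV}_{H^3}$. Young's inequality and Gronwall's lemma end the proof.
\end{proof}

\section{Global existence when the rotation is fast}\label{se:glo}

Fix a real function $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in2^{\mathbb Z}}\chi(x/k)^2=1$ for $x>0$. For $j=(k,m)\in2^{\mathbb Z}\times2^{\mathbb Z}$, let $P_j$ be the multiplier with symbol $\chi(|\xi_h|/k)\chi(|\xi_3|/m)$. It is supported in the block
\[
\mathcal C_j=\{k/2\le|\xi_h|\le2k,\ \ m/2\le|\xi_3|\le2m\}.
\]
To each $j$ we attach the numbers
\[
r=\max\{k,m\},\qquad R=\max\{2,r,k^{-1},m^{-1}\},\qquad L=\log R,\qquad A_j=k^{1/2}\jr^{5/4}L,
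\]
where $\jr=1+r$. There are $\mathcal O(n)$ indices $j$ with $R=2^n$. The block has volume $\mathcal O(k^2m)$ and $\sum_jP_j^2=\mathrm{Id}$, so that
\begin{equation}\label{sum}
\norm f_{W^{1,\infty}}\le C\sum_j\jr\norm{P_jf}_{L^\infty}.
\end{equation}
The letter $C$ denotes absolute constants, also in exponents. We write $L^aL^q$ for $L^a_t(L^q_x)$.

\subsection{Strichartz-type estimates for the linear system}

Let $\rho=|\xi|$. The plane $\{v\in\mathbb C^3:\xi\cdot v=0\}$ is the orthogonal sum of the two lines on which $i\xi\wedge v=s\rho v$, $s=\pm1$. On these lines the symbol of $\PP(v\wedge e_3)$ is $\xi_3\rho^{-2}v\wedge\xi=is\xi_3\rho^{-1}v$. The equation $\dd_tV+\mathcal LV=0$ therefore splits into the two systems
\begin{equation}\label{ode}
\dot u=-\Big(\frac{is\xi_3}\rho+d\Big)u-i\xi_3b,\qquad\dot b=-i\xi_3u-d'b
\end{equation}
for scalar amplitudes $u,b$. We shall meet frequencies $\xi_3c(\rho)$, where $c$ is a smooth branch of solutions of
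\begin{equation}\label{speed}
c-\frac\lambda c=\frac s\rho,\qquad\lambda\in\{0,1\}.
\end{equation}
The value $\lambda=1$ gives the magneto-Coriolis waves, that is, the solutions of \eqref{ode} with $d=d'=0$, computed in \cite{Ngo}. The value $\lambda=0$ gives the inertial waves, which appear when the magnetic field diffuses quickly.

Let $\psi_j(\xi)=\widetilde\chi(|\xi_h|/k)^2\widetilde\chi(|\xi_3|/m)^2$, where $\widetilde\chi\in C_c^\infty((\frac14,4))$ is real and equals $1$ on $[\frac12,2]$, and set
\[
K(t,x)=\int_{\RR^3}e^{ix\cdot\xi-it\xi_3c(|\xi|)}\psi_j(\xi)\,d\xi .
\]
The following lemma is proved in the appendix.

\begin{lem}\label{le:kernel}
Assume that $\lambda=1$, or that $\lambda=0$ and $m\le k$. Then
\[
\norm{K(t)}_{L^\infty}\le C\min\Big\{k^2m,\ \ k\jr^{5/2}\frac{\log(2+|t|)}{|t|},\ \ \frac{R^C}{|t|^{8/7}}\Big\}.
\]
\end{lem}

We use the three bounds for $|t|\le R^{-n}$, for $R^{-n}\le|t|\le R^n$ and for $|t|\ge R^n$ respectively, with $n$ a large absolute constant. This gives $\int\norm{K(t)}_{L^\infty}dt\le CA_j^2$. By interpolation with the $L^2$ bound, convolution with $K(t)$ maps $L^{20/19}$ to $L^{20}$ with norm at most $CR^C(1+|t|)^{-36/35}$, which is also integrable. The $TT^*$ argument and Young's inequality in time then show that $\mathcal G(t)=e^{-itD_3c(|D|)}$ satisfies
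\begin{equation}\label{stri}
\norm{\mathcal G(t)f}_{L^2(\RR_+;L^\infty)}\le CA_j\norm f_{L^2},\qquad
\norm{\mathcal G(t)f}_{L^2(\RR_+;L^{20})}\le CR^C\norm f_{L^2},
\end{equation}
whenever $\widehat f$ is supported in $\mathcal C_j$.

To handle source terms which are only square integrable in time, we cut the time axis into intervals, in the spirit of \cite{BGT}.

\begin{lem}\label{le:slice}
Let $\mathcal G$ be a strongly continuous semigroup on a closed subspace of $L^2$ such that $\norm{\mathcal G(t)f}_{L^2(\RR_+;L^q)}\le A\norm f_{L^2}$. If $f(t)=\mathcal G(t)f(0)+\int_0^t\mathcal G(t-t')F(t')\,dt'$ on $[0,T)$, $T\le\infty$, then on this interval
\[
\norm f_{L^2L^q}^2\le CA^2\big(\norm{f(0)}_{L^2}^2+\norm f_{L^2L^2}\norm F_{L^2L^2}\big).
\]
\end{lem}

\begin{proof}
Let $\ell>0$ and $I_n=[n\ell,(n+1)\ell)\cap[0,T)$. Put $t_0=0$. For $n\ge1$ with $I_n\ne\emptyset$, choose $t_n\in I_{n-1}$ such that $\ell\norm{f(t_n)}_{L^2}^2\le\int_{I_{n-1}}\norm f_{L^2}^2$. Duhamel's formula from $t_n$ and Minkowski's inequality give
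\[
\norm f_{L^2(I_n;L^q)}\le A\big(\norm{f(t_n)}_{L^2}+\sqrt{2\ell}\,\norm F_{L^2(I_{n-1}\cup I_n;L^2)}\big).
\]
The sum of the squares is at most $CA^2(\norm{f(0)}_{L^2}^2+\ell^{-1}\norm f_{L^2L^2}^2+\ell\norm F_{L^2L^2}^2)$. It remains to optimize in $\ell$.
\end{proof}

\begin{thm}\label{th:stri}
Under \eqref{coef}, the semigroup $\mathcal G(t)=e^{-t\mathcal L}$ satisfies \eqref{stri} for divergence free $f$ with Fourier support in $\mathcal C_j$. The constants do not depend on the diffusion coefficients.
\end{thm}

\begin{proof}
Consider a solution of \eqref{ode} and put $e^2=|u(0)|^2+|b(0)|^2$. It decays exponentially, and
\begin{equation}\label{odeen}
\int_0^\infty(d|u|^2+d'|b|^2)\,dt=e^2/2 .
\end{equation}
Let $c_1,c_2$ be the two roots of \eqref{speed} for $\lambda=1$, and let $g=|\xi_3(c_1-c_2)|=|\xi_3|\sqrt{4+\rho^{-2}}$. Each of $d,d',g,|c_1|,|c_2|$ is comparable to a constant on $\mathcal C_j$. So one of the two following cases holds on the whole block.

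\smallskip
\noindent\emph{Case 1: $d'\le Cg$.} The orthonormal coordinates $v_i=(c_iu+b)/\sqrt{1+c_i^2}$ satisfy
\[
\dot v_i+i\xi_3c_iv_i=F_i,\qquad F_i=-\frac{dc_iu+d'b}{\sqrt{1+c_i^2}}=-\delta_iv_i-\delta_{12}v_{3-i},\qquad\delta_i=\frac{dc_i^2+d'}{1+c_i^2}.
\]
Here $\delta_{12}$ is real, $\delta_{12}^2\le\delta_1\delta_2$, and $\Sigma:=\delta_1+\delta_2=d+d'\le Cg$. By \eqref{odeen} and the Cauchy--Schwarz inequality, $\int_0^\infty|F_i|^2\le\delta_ie^2$. Set $X_i=\int_0^\infty|v_i|^2$ and $Z=\int_0^\infty v_1\bar v_2$. Integrating the equations for $|v_i|^2$ and $v_1\bar v_2$, we find
\[
\delta_iX_i=\tfrac12|v_i(0)|^2-\delta_{12}\Real Z,\qquad(\Sigma\pm ig)Z=v_1(0)\bar v_2(0)-\delta_{12}(X_1+X_2).
\]
Since $\delta_{12}^2(X_1+X_2)\le\Sigma\max_i\delta_iX_i$, it follows that
\[
\max_i\delta_iX_i\le e^2+\frac{\Sigma^2}{\Sigma^2+g^2}\max_i\delta_iX_i,\qquad\text{hence}\qquad\delta_iX_i\le Ce^2 .
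\]
Now $\delta_i$ is comparable to a constant on $\mathcal C_j$. By Plancherel's theorem, the component of $e^{-t\mathcal L}f$ with amplitude $v_i$ and its source term have $L^2L^2$ norms whose product is at most $C\norm f_{L^2}^2$. We conclude by applying Lemma \ref{le:slice}, with the group $e^{-itD_3c_i(|D|)}$, to each of the four components.

\smallskip
\noindent\emph{Case 2: $g\le Cd'$.} Let $X_u=\int_0^\infty|u|^2$ and $X_b=\int_0^\infty|b|^2$. Then $X_b\le e^2/d'\le Ce^2/m$. By Bernstein's inequality, the magnetic field is bounded in $L^2L^\infty$ by $Ck\norm f_{L^2}\le CA_j\norm f_{L^2}$. For the velocity we integrate the identity
\[
\frac{d}{dt}(b\bar u)=-i\xi_3(|u|^2-|b|^2)+\Big(\frac{is\xi_3}\rho-d-d'\Big)b\bar u .
\]
This gives $|\xi_3|X_u\le e^2+|\xi_3|X_b+Cd'\sqrt{X_uX_b}$, and so $\xi_3^2X_u\le Cd'e^2$. With $\delta_0=d+\xi_3^2/d'$ and \eqref{odeen}, we obtain
\[
\delta_0X_u\le Ce^2,\qquad\int_0^\infty|du+i\xi_3b|^2\,dt\le\delta_0e^2 .
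\]
If $m\le k$, we conclude as in Case 1, using the first equation of \eqref{ode} and the group corresponding to $\lambda=0$. If $m>k$, then $\delta_0\ge\xi_3^2/\rho^2\ge1/C$ by \eqref{dd}, and Bernstein's inequality gives the constant $C(k^2m)^{1/2}\le CA_j$. Wherever we used Bernstein's inequality, it also gives the $L^2L^{20}$ bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We put $\Gamma=|\log E|$ and
\[
\overline V=e^{-t\mathcal L}V_0,\qquad V_j=P_jV,\qquad\overline V_j=P_j\overline V,\qquad F_j=P_j\mathcal N(V).
\]
Let $\mathcal J$ be the set of indices with $R\le E^{-\gamma}$, where $\gamma\in(0,\frac12)$ is an absolute constant fixed in Step 3. We always assume that $E$ is small.

\medskip
\noindent\emph{Step 1: the linear part.} For $j\in\mathcal J$, we have $w\le\Gamma$ on $\mathcal C_j$, and $w$ is comparable there to $w_j=\log(2+k^{-1}+m^{-1})$. Therefore
\[
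\norm{P_jV_0}_{L^2}\le CM\sqrt E\,\min\{\jr^{-3},w_j^{-40}\}\le CM\sqrt E\,\jr^{-45/16}w_j^{-5/2}.
\]
Since $\jr A_j\le C\min\{1,k\}^{1/2}\jr^{11/4}L$ and $L\le Cw_j\jr^{1/32}$, Theorem \ref{th:stri} gives
\[
\jr\norm{\overline V_j}_{L^2L^\infty}\le CM\sqrt E\,\min\{1,k\}^{1/2}\jr^{-1/32}\big(\log(2+m^{-1})\big)^{-3/2}.
\]
The right-hand side is summable in $(k,m)$. Hence there is an absolute constant $C_0$ such that
\begin{equation}\label{lin}
\Big\Vert\sum_{j\in\mathcal J}P_j\overline V_j\Big\Vert_{L^2(\RR_+;W^{1,\infty})}\le C_0M\sqrt E .
\end{equation}
If $j\notin\mathcal J$, then either $r>E^{-\gamma}$, or $w\ge\gamma\Gamma/2$ on $\mathcal C_j$. Consequently
\begin{equation}\label{tail0}
\sum_{j\notin\mathcal J}\norm{P_jV_0}_{L^2}^2\le CM^2E\,\Gamma^{-80}.
\end{equation}

\medskip
\noindent\emph{Step 2: the nonlinear term.} We argue by continuity. Let $T<T^*$ be such that
\begin{equation}\label{boot}
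\norm V_{L^2(0,T;W^{1,\infty})}\le2C_0M\sqrt E .
\end{equation}
From now on, time norms are taken on $[0,T]$, and $C_M$ depends only on $M$. By Lemma \ref{le:energy},
\begin{equation}\label{en}
\norm V_{L^\infty H^3}\le C_M\sqrt E,\qquad\norm{\nabla_hV}_{L^2H^3}\le C_M,
\end{equation}
and $\overline V$ satisfies the same bounds. We claim that, for every $j$,
\begin{align}
\norm{F_j}_{L^2L^2}&\le C_M\,r\jr^{-3}E,\label{N1}\\
\norm{F_j}_{L^2L^2}&\le C_M(k^2m)^{1/6}E^{1/2},\label{N2}\\
\norm{F_j}_{L^2L^{20/19}}&\le C_MR^CE^{1/2+1/20}.\label{N3}
\end{align}
Estimate \eqref{N1} follows from $\norm{\mathcal Q(V,V)}_{H^3}\le C\norm V_{L^\infty}\norm V_{H^3}$.

If $f$ is divergence free, then $\norm{f_3}_{L^6}\le C\norm{\nabla f_3}_{L^2}\le C\norm{\nabla_hf}_{L^2}$. Thus, for $f,f'\in\{u,b\}$,
\[
\norm{f\cdot\nabla f'}_{L^{3/2}}\le\norm{f_h}_{L^6}\norm{\nabla_hf'}_{L^2}+\norm{f_3}_{L^6}\norm{\dd_3f'}_{L^2}\le C\norm V_{H^1}\norm{\nabla_hV}_{L^2},
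\]
and Bernstein's inequality gives \eqref{N2}.

For \eqref{N3}, we write $V=V^<+V^>$ with a smooth horizontal cut-off, so that $V^<$ has frequencies $|\xi_h|\le k/8$ and $V^>$ has frequencies $|\xi_h|\ge k/16$. Then $P_j\mathcal Q(V^<,V^<)=0$. By \eqref{boot} and \eqref{en},
\[
\norm{V^>}_{L^2L^{20/9}}\le\norm{V^>}_{L^2L^2}^{9/10}\norm{V^>}_{L^2L^\infty}^{1/10}\le C_Mk^{-9/10}E^{1/20}.
\]
We put the other factor in $L^\infty L^2$. Since $P_j\PP\divv$ has norm at most $Cr$ on $L^{20/19}$, this proves \eqref{N3}.

\medskip
\noindent\emph{Step 3: the frequencies in $\mathcal J$.} Let $W_j=V_j-\overline V_j$. Both $V_j$ and $W_j$ solve $\dd_tf+\mathcal Lf=-F_j$, and both are bounded by $C_M/k$ in $L^2L^2$. Theorem \ref{th:stri}, Lemma \ref{le:slice} and \eqref{N1} give
\[
\norm{V_j}_{L^2L^{20}}+\norm{W_j}_{L^2L^{20}}\le C_MR^C\sqrt E .
\]
Together with \eqref{N3}, this bounds the energy fluxes:
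\begin{equation}\label{flux}
\int_0^T\big(|\langle F_j,V_j\rangle|+|\langle F_j,W_j\rangle|\big)\,dt\le C_MR^CE^{1+1/20}.
\end{equation}
As $W_j(0)=0$, the $L^2$ energy inequality for $W_j$ yields
\begin{equation}\label{Wen}
\norm{W_j}_{L^\infty L^2}^2+Ek^2\norm{W_j}_{L^2L^2}^2\le C_MR^CE^{1+1/20}.
\end{equation}
In particular $\norm{W_j}_{L^2L^2}\le C_MR^CE^{1/40}$. We apply Lemma \ref{le:slice} once more, now with $q=\infty$, and use \eqref{N1} to get
\begin{equation}\label{Wst}
\jr\norm{W_j}_{L^2L^\infty}\le C_MR^CE^{1/2+1/80}.
\end{equation}
We fix $\gamma$ so small that $\sum_{j\in\mathcal J}R^C\le C'E^{-1/160}$, with $C'$ absolute, for the exponents $C$ in \eqref{flux}--\eqref{Wst}. Then
\begin{equation}\label{inner}
\sum_{j\in\mathcal J}\jr\norm{W_j}_{L^2L^\infty}\le C_ME^{1/2+1/160},
\end{equation}
and the sums over $\mathcal J$ of \eqref{flux} and \eqref{Wen} are at most $C_ME^{1+1/40}$.

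\medskip
\noindent\emph{Step 4: the energy of the other frequencies.} We have
\[
\sum_j\langle F_j,V_j\rangle=\langle\mathcal N(V),V\rangle=0 .
\]
So the total flux into the blocks $j\notin\mathcal J$ is the opposite of the one bounded in Step 3. Summing the energy inequalities of these blocks and using \eqref{tail0}, we obtain, for $t\le T$,
\begin{equation}\label{tail}
\sum_{j\notin\mathcal J}\Big(\norm{V_j(t)}_{L^2}^2+E\int_0^t\norm{\nabla_hV_j}_{L^2}^2\Big)\le C_ME\,\Gamma^{-80}.
\end{equation}
Let $e_j=E^{-1/2}\norm{V_j(0)}_{L^2}+k\norm{V_j}_{L^2L^2}$. By \eqref{en} and \eqref{tail},
\begin{equation}\label{ej}
e_j\le C_M\min\{\jr^{-3},\Gamma^{-40}\}\qquad\text{for }j\notin\mathcal J .
\end{equation}

\medskip
\noindent\emph{Step 5: their Strichartz norm.} For $j\notin\mathcal J$, set $S_j=E^{-1/2}\jr\norm{V_j}_{L^2L^\infty}$. Theorem \ref{th:stri} and Lemma \ref{le:slice} give
\begin{equation}\label{Sj}
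S_j^2\le CL^2\jr^{9/2}\big(ke_j^2+e_jE^{-1}\norm{F_j}_{L^2L^2}\big).
\end{equation}
Here the factor $k$ in $A_j^2$ has cancelled the factor $k^{-1}$ in $\norm{V_j}_{L^2L^2}\le e_j/k$. By \eqref{N1} and \eqref{ej},
\begin{equation}\label{Sj2}
S_j\le C_ML\jr^{5/4}e_j^{1/2}\le C_ML\min\{\jr^{-1/4},\Gamma^{-10/3}\}.
\end{equation}
There are $\mathcal O(\Gamma^2)$ indices with $R\le E^{-20}$, and $L\le20\Gamma$ for each of them. Their contribution to $\sum_{j\notin\mathcal J}S_j$ is therefore at most $C_M\Gamma^{-1/3}$.

Now let $R>E^{-20}$, so that $E^{-1/2}\le R^{1/40}$. We claim that $S_j\le C_MLR^{-1/48}$. If $r\ge R^{1/12}$, this follows from \eqref{Sj2}. Otherwise $m=1/R$ or $k=1/R$. If $m=1/R$, Bernstein's inequality gives
\[
S_j\le CE^{-1/2}\jr m^{1/2}e_j\le C_MR^{1/40-1/2}.
\]
If $k=1/R$, then \eqref{Sj}, \eqref{N2} and \eqref{ej} give
\[
S_j^2\le C_ML^2\jr^{5/3}E^{-1/2}k^{1/3}\le C_ML^2R^{5/36+1/40-1/3}\le C_ML^2R^{-1/6}.
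\]
This proves the claim. These indices contribute at most $C_M\sum_{2^n>E^{-20}}n^22^{-n/48}\le C_ME^{1/3}$. Altogether,
\begin{equation}\label{outer}
\sum_{j\notin\mathcal J}S_j\le C_M\Gamma^{-1/3}.
\end{equation}

\medskip
\noindent\emph{Step 6: conclusion.} By \eqref{sum}, \eqref{lin}, \eqref{inner} and \eqref{outer},
\[
\norm V_{L^2(0,T;W^{1,\infty})}\le\big(C_0M+C_M\Gamma^{-1/3}\big)\sqrt E\le\tfrac32C_0M\sqrt E,
\]
provided $E\le E_0(M)$. The left-hand side is continuous in $T$ and vanishes at $T=0$, so \eqref{boot} holds for all $T<T^*$. Lemma \ref{le:energy} then shows that $T^*=\infty$. Moreover, \eqref{Wen}, \eqref{tail} and \eqref{tail0} give
\[
\norm{V(t)-\overline V(t)}_{L^2}^2=\sum_j\norm{W_j(t)}_{L^2}^2\le C_ME\,\Gamma^{-80}.
\]
Returning to $U$, we obtain \eqref{main1} and \eqref{main2}. \qed

\section{Growth of Taylor columns when $\nu\ll\ee$}\label{se:sharp}

In this section we prove Theorem \ref{th:sharp}. The data vary slowly in the vertical direction, as in \cite{CG} and in the asymptotic models of \cite{JKW}. They consist of a columnar vortex which shears its own vertical velocity.

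Let $N=1$ in case (1) and $N=|\log\ee|^{14}$ in case (2). Fix an integer $n\ge1$, and put
\[
a=\sqrt E,\qquad\delta=nEN^3,\qquad U(t,x)=a\,\mathbf U(\sigma,y),\qquad\sigma=aNt,\quad y=(Nx_h,N\delta x_3).
\]
For $\ee$ small we have $N\ge1$ and $N\delta\le1$. With $\nabla^\delta=(\dd_1,\dd_2,\delta\dd_3)$, system \eqref{MHD} becomes
\begin{equation}\label{col}
\left\{
\begin{aligned}
&\dd_\sigma\mathbf u+\mathbf u\cdot\nabla^\delta\mathbf u-\mathbf b\cdot\nabla^\delta\mathbf b+\frac{\mathbf u\wedge e_3}{\ee aN}+\frac{\delta\dd_3\mathbf b}{\ee a}-\frac Na(\nu\Delta_h+\nu_3\delta^2\dd_3^2)\mathbf u=-\nabla^\delta\mathbf p,\\
&\dd_\sigma\mathbf b+\mathbf u\cdot\nabla^\delta\mathbf b-\mathbf b\cdot\nabla^\delta\mathbf u+\frac{\delta\dd_3\mathbf u}{\ee a}-\frac Na(\nu'\Delta_h+\nu'_3\delta^2\dd_3^2)\mathbf b=0,\\
&\nabla^\delta\cdot\mathbf u=\nabla^\delta\cdot\mathbf b=0 .
\end{aligned}\right.
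\end{equation}
In both cases, for fixed $n$,
\[
\beta:=\delta+\frac\delta{\ee a}+\frac{\nu N}a\le CnN^3\sqrt{\nu/\ee}\longrightarrow0\qquad\text{as }\ee\to0 .
\]

\medskip
\noindent\emph{An approximate solution.} Let $(\varrho,\vartheta)$ be polar coordinates for $y_h$. Fix a nonzero real function $\phi(\varrho,y_3)$ in $C_c^\infty((0,\infty)\times\RR)$, and define
\begin{gather*}
\omega=\varrho^{-1}\dd_\varrho\phi,\qquad v=\varrho\,\omega\,e_\vartheta,\qquad\pi=-\int_\varrho^\infty\omega^2\varrho'\,d\varrho',\\
z=\phi\cos(\vartheta-\sigma\omega),\qquad v'=-\varrho\,\dd_3\big(\phi\sin(\vartheta-\sigma\omega)\big)\,e_\vartheta .
\end{gather*}
These functions are smooth and compactly supported in $y$, and they satisfy
\begin{gather*}
\divv_hv=0,\qquad v\cdot\nabla_hv=-\nabla_h\pi,\qquad v\wedge e_3=\nabla_h\phi,\\
\dd_\sigma z+v\cdot\nabla_hz=0,\qquad\divv_hv'=-\dd_3z .
\end{gather*}
We set
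\[
\mathbf u^{app}=v+\delta v'+ze_3,\qquad\mathbf b^{app}=0,\qquad\mathbf p^{app}=\pi-\frac\phi{\ee aN}.
\]
Then $\nabla^\delta\cdot\mathbf u^{app}=0$. Each term in the error of \eqref{col} is a smooth profile multiplied by one of
\[
\delta,\quad\frac\delta{\ee aN},\quad\frac\delta{\ee a},\quad\frac{\nu N}a,\quad\frac{\nu_3N\delta^2}a,
\]
and possibly by further powers of $\delta$. All these numbers are at most $\beta$. So the error is at most $C_n\beta$ in $H^3$ for $0\le\sigma\le n$.

\medskip
\noindent\emph{Stability.} Let $\mathbf U$ solve \eqref{col} with datum $\mathbf U^{app}(0)$, and let $\mathbf W=\mathbf U-\mathbf U^{app}$. The linear terms of \eqref{col} have constant coefficients and are skew-symmetric or dissipative, and the pressure is orthogonal to $\mathbf W$. The usual $H^3$ estimate in the variable $y$ is thus uniform in $\delta\le1$, and gives
\[
\frac{d}{d\sigma}\norm{\mathbf W}_{H^3}\le C_n\big(\norm{\mathbf W}_{H^3}+\beta\big)+C\norm{\mathbf W}_{H^3}^2,\qquad0\le\sigma\le n .
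\]
For $\ee$ small, depending on $n$, the solution therefore exists on $[0,n]$ and $\norm{\mathbf W}_{H^3}\le1$ there.

The function $\phi\,\dd_\varrho\omega$ does not vanish identically. Otherwise $\phi$ would be affine in $\varrho^2$ on a maximal interval where it is nonzero, and it could not vanish at both ends. Hence $\norm{\nabla_hz(n)}_{L^2}\ge c_0n-C$ for some $c_0>0$, while $\norm{z(n)}_{L^2}\le C$. For $n$ large we get $\norm{\nabla_h\mathbf u_3(n)}_{L^2}\ge n/C$ and, by interpolation, $\norm{\nabla_h^3\mathbf u_3(n)}_{L^2}\ge n^3/C$.

\medskip
\noindent\emph{Conclusion.} The change of variables multiplies $L^2$ norms by $aN^{-3/2}\delta^{-1/2}=n^{-1/2}N^{-3}$. At the time $t_\ee=n/(aN)$ we thus have
\[
\norm{\nabla_hu(t_\ee)}_{L^2}\ge n^{1/2}N^{-2}/C,\qquad\norm{u(t_\ee)}_{H^3}\ge n^{5/2}/C,
\]
whereas $\norm{U_0}_{H^l}\le C_l\,n^{-1/2}N^{l-3}$. In case (2) we also have $w(N\eta_h,N\delta\eta_3)\le w(\eta)+|\log\delta|$ and $|\log\delta|\le(1+\alpha)|\log\ee|$, so that
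\[
\big\Vert w^{40}\widehat U_0\big\Vert_{L^2}\le C_\alpha\,n^{-1/2}N^{-3}|\log\ee|^{40}\le C_\alpha\,n^{-1/2}.
\]
These bounds hold for each large $n$ as soon as $\ee$ is small enough. Letting $n=n(\ee)$ tend to infinity sufficiently slowly proves both statements. \qed

\appendix
\section{Estimates of the kernels}

We prove Lemma \ref{le:kernel}. The first bound is the volume of the support of $\psi_j$, and by conjugation we may assume $t>0$. We use van der Corput's lemma, the asymptotics of Bessel functions and the stationary phase formula as in \cite[Chapter VIII]{Stein}. From \eqref{speed} we compute
\[
c'=-\frac s{\rho^2}\,\frac{c^2}{c^2+\lambda},\qquad\frac{\rho c'}c=-\frac{c^2-\lambda}{c^2+\lambda}.
\]
It follows that $|(\rho\dd_\rho)^nc'|\le C_n|c'|$ and $|c'|\ge C^{-1}(1+\rho)^{-2}$. In particular $|c|$ and $|c'|$ are comparable to constants on dyadic intervals.

\subsection{The second bound}
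For isotropic frequency cut-offs, the decay $t^{-1}$ is proved in \cite{KY} when $\lambda=1$ and in \cite{KLT} when $\lambda=0$. We need the additional factor $k$.

Let $\lambda=1$. Then $\rho c=\frac12(s\pm\sqrt{1+4\rho^2})$, so $|(\rho c)''|=2(1+4\rho^2)^{-3/2}$. Let $\Theta(\xi)$ be real and positively homogeneous of degree one. Let $a$ vanish outside the support of $\psi_j$, with $|a|+|\xi\cdot\nabla a|\le1$. Along each ray which meets this support, the second derivative of the phase $\Theta-t\xi_3c$ has size $t(m/r)\jr^{-3}$ when $\rho\sim r$. The directions of these rays have measure $\mathcal O(k^2m/r^3)$. Van der Corput's lemma along the rays gives
\begin{equation}\label{vdc}
\Big|\int e^{i\Theta(\xi)-it\xi_3c}\,a(\xi)\,d\xi\Big|\le C\mathcal V,\qquad\mathcal V:=k^2m\,(tmr)^{-1/2}\jr^{3/2}.
\end{equation}
Put $\varrho=|\xi_h|$ and $\tau=t|c'(r)|k^2m/r$, so that $|t\,\dd_\varrho(\xi_3c)|\sim\tau/k$ on the support. We claim that $|K|\le C\tau^{-1/2}\mathcal V$. If $\tau\le1$, this follows from \eqref{vdc}. Let $\tau>1$, and let $c_1$ be a small absolute constant.

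If $k|x_h|\le c_1\tau$, the phase $\Phi=x\cdot\xi-t\xi_3c$ satisfies $|\dd_\varrho\Phi|\sim\tau/k$. One integration by parts in $\varrho$ replaces $\psi_j$ by $a=i\varrho^{-1}\dd_\varrho(\varrho\psi_j/\dd_\varrho\Phi)$, and $|a|+|\xi\cdot\nabla a|\le C/\tau$. So \eqref{vdc} gives $|K|\le C\mathcal V/\tau$.

If $k|x_h|>c_1\tau$, averaging in the horizontal angle replaces $e^{ix_h\cdot\xi_h}$ by $J_0(|x_h|\varrho)$. For $\zeta\ge c_1/4$ we have $J_0(\zeta)=\sum_\pm e^{\pm i\zeta}a_\pm(\zeta)$, with $|a_\pm|+|\zeta a_\pm'|\le C\zeta^{-1/2}$. We apply \eqref{vdc} with $\Theta=x_3\xi_3\pm|x_h|\varrho$ and get $|K|\le C\tau^{-1/2}\mathcal V$.

This proves the claim. Finally,
\[
\tau^{-1/2}\mathcal V=k\,t^{-1}|c'(r)|^{-1/2}\jr^{3/2}\le Ck\jr^{5/2}\,t^{-1}.
\]

Now let $\lambda=0$ and $m\le k$, so that $r=k$. Since $\mathcal F^{-1}\psi_j$ is bounded in $L^1$, we may replace $\psi_j$ by a radial cut-off to $\rho\sim r$. The formula $\int_{\mathbb S^2}e^{i\omega\cdot\zeta}d\omega=4\pi\sin|\zeta|/|\zeta|$, with $\zeta=\rho x-ste_3$, bounds the resulting kernel by
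\[
Cr^2\int_{\rho\sim r}\min\{1,|\rho x_3-st|^{-1}\}\,d\rho\le Cr^3\,\frac{\log(2+t)}t .
\]
For the last inequality, note that $|\rho x_3-st|\ge t/2$ if $r|x_3|\ll t$, and take $\rho x_3$ as a new variable otherwise. As $r^3\le k\jr^{5/2}$, the second bound follows.

\subsection{The third bound}
We may assume $t\ge1$. We write $f\lesssim_Rf'$ for $f\le CR^Cf'$. On the support of $\psi_j$, the quantities $|\xi_h|$, $|\xi_3|$, $|c|$, $|c'|$ and their inverses are $\lesssim_R1$. So are the finitely many derivatives of $c$ and $\psi_j$ which are used below.

Put $X=x/t$. Since $|\nabla(\xi_3c)|\ge|\xi_3c'||\xi_h|/\rho$, we have $1\lesssim_R|\nabla(\xi_3c)|\lesssim_R1$. If $|X|$ is less than half the minimum of $|\nabla(\xi_3c)|$, or more than twice its maximum, two integrations by parts give $|K|\lesssim_Rt^{-2}$. We may therefore assume
\begin{equation}\label{X}
1\lesssim_R|X|\lesssim_R1 .
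\end{equation}

In polar coordinates $\xi=\rho\omega$, the phase is $t\rho\,\omega\cdot y(\rho)$, with $y(\rho)=X-c(\rho)e_3$. Its derivative in $\rho$ is $t(\omega\cdot y-\xi_3c')$. Let $b_0\gtrsim_R1$ be the minimum of $|\xi_3c'|$ on the support. With a smooth function of $|y(\rho)|/b_0$, we split $K$ into a part where $|y|\le b_0/2$ and a part where $|y|\ge b_0/4$. The first part is $\lesssim_Rt^{-2}$, by two integrations by parts in $\rho$. In the second part we use the stationary phase formula on the sphere, which holds for some absolute integer $n$:
\[
\Big|\int_{\mathbb S^2}e^{i\omega\cdot\zeta}a(\omega)\,d\omega-\sum_\pm\frac{\mp2\pi i}{|\zeta|}e^{\pm i|\zeta|}a\Big(\pm\frac\zeta{|\zeta|}\Big)\Big|\le\frac{C\norm a_{C^n}}{|\zeta|^2}.
\]
Up to an error $\lesssim_Rt^{-2}$, we are left with
\[
\frac1t\sum_\pm\int e^{\pm it\varphi(\rho)}a_\pm(\rho)\,d\rho,\qquad\varphi(\rho)=\rho|y(\rho)|,
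\]
where $\norm{a_\pm}_{C^1}\lesssim_R1$, and $|\varphi''|\lesssim_R1$ on the support of $a_\pm$.

The square of $\varphi$ is a rational function of $c$. Indeed $\rho=sc/(c^2-\lambda)$, so
\[
\varphi^2=\frac{c^2(c^2-2X_3c+|X|^2)}{(c^2-\lambda)^2},\qquad\frac{d(\varphi^2)}{dc}=-\frac{2c\,Q(c)}{(c^2-\lambda)^3},
\]
with
\[
Q(c)=-X_3c^3+(|X|^2+2\lambda)c^2-3\lambda X_3c+\lambda|X|^2 .
\]
Thus $|\varphi'(\rho)|\gtrsim_R|Q(c(\rho))|$. By \eqref{X}, the coefficient of $c^2$ is $\gtrsim_R1$, and hence $\sup_{[-1,1]}|Q|\gtrsim_R1$. The Remez inequality \cite{BE} states that, for a real polynomial of degree at most $3$ and a measurable subset $Z$ of an interval $I$,
\[
\sup_I|Q|\le(4|I|/|Z|)^3\sup_Z|Q| .
\]
We apply it with $I=[-CR,CR]$ and use that $c$ is monotone with $|c'|\gtrsim_R1$. For $0<\kappa\le1$, the set of $\rho\sim r$ with $|Q(c(\rho))|\le\kappa$ then has measure $\lesssim_R\kappa^{1/3}$, and it consists of at most three intervals. On its complement, one integration by parts gives a contribution $\lesssim_R(t\kappa^2)^{-1}$. With $\kappa=t^{-3/7}$, the integrals are $\lesssim_Rt^{-1/7}$. Hence $|K|\lesssim_Rt^{-8/7}$, and Lemma \ref{le:kernel} is proved. \qed

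\end{document}
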